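# The optimal rate in the grazing collisions limit of the spatially homogeneous Boltzmann equation for soft and Coulomb potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the quadratic Wasserstein distance between the solutions of the Boltzmann and Landau equations by the square root of the fourth moment of the angular kernel. This is the rate conjectured by Godinho. It holds for all soft potentials and for the Coulomb potential, for large nonsmooth data, and on every bounded time interval (in the Coulomb case, if the datum tends to zero at infinity). We show that the rate is optimal, up to an iterated logarithm in the Coulomb case.

## 1. Introduction and main result

### 1.1. The Boltzmann equation

We study probability densities $f_t$ on $\mathbb R^3$ solving
$$\partial_tf_t=Q(f_t,f_t),\qquad Q(f,u)(v)=\int(f'_*u'-f_*u)\,dB,\qquad dB=\Phi(|x|)\beta(\theta)\,d\theta\,d\varphi\,dv_*.\tag{1.1}$$
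Throughout, $x=v-v_*$, $u'=u(v')$, $f_*=f(v_*)$, $f'_*=f(v'_*)$, and
$$v'=v-\frac{1-\cos\theta}2\,x+\frac{\sin\theta}2\,\Gamma(x,\varphi),\qquad v'_*=v+v_*-v'.$$
As $\varphi$ runs over $[0,2\pi)$, the vector $\Gamma(x,\varphi)$ describes at constant speed the circle of radius $|x|$ in $x^\perp$. Our standing assumption is
$$\Phi(r)=(r+h)^\gamma,\quad\gamma\in[-3,0),\quad h\in[0,1],\quad\beta\ge0,\quad\beta=0\text{ on }(\tfrac\pi2,\pi],\quad\int\theta^2\beta\,d\theta=\frac4\pi.\tag{A}$$
No regularity or pointwise lower bound is imposed on $\beta$. The collisions are grazing when
$$\delta=\Big(\int\theta^4\beta(\theta)\,d\theta\Big)^{1/2}\in(0,\sqrt\pi\,]$$
is small. We call the kernel *bounded* if $h>0$ and $\beta\in L^1$.

Godinho [Go] considers two families indexed by $\epsilon\in(0,1)$. For soft potentials,
$$\gamma\in(-3,0),\qquad h=0,\qquad\beta(\theta)=(\pi/\epsilon)^3\beta_0(\pi\theta/\epsilon)\mathbf 1_{\theta<\epsilon},\tag{S}$$
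where $c_1\theta^{-1-\nu}\le\beta_0\le c_2\theta^{-1-\nu}$ on $(0,\pi]$, $\nu\in(0,2)$ and $\int\theta^2\beta_0=4/\pi$. Here $\delta$ is a constant multiple of $\epsilon$. For the Coulomb potential,
$$\gamma=-3,\qquad h=h_\epsilon\in(0,1),\qquad\beta(\theta)=\frac{c_\epsilon}{\log(1/\epsilon)}\frac{\cos(\theta/2)}{\sin^3(\theta/2)}\mathbf 1_{\epsilon\le\theta\le\pi/2},\tag{C}$$
where $h_\epsilon\to0$ and the normalizing constant $c_\epsilon$ tends to $1/(2\pi)$. Here $\delta^2$ is of order $1/\log(1/\epsilon)$.

### 1.2. The Landau equation

The limit equation is
$$\partial_tg_t=\tfrac12\operatorname{div}\big((l*g_t)\nabla g_t-(b*g_t)g_t\big),\qquad l(x)=|x|^\gamma(|x|^2I_3-x\otimes x),\quad b(x)=-2|x|^\gamma x.\tag{1.2}$$
We write $\bar a_t=l*g_t$, $\bar\sigma_t=\bar a_t^{1/2}$ and $\bar b_t=b*g_t$.

### 1.3. Notation

The Wasserstein distance with quadratic cost is $\mathcal W_2$, and matrices carry the Hilbert–Schmidt norm. With $\langle v\rangle=(1+|v|^2)^{1/2}$, we set
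$$m_k(f)=\int\langle v\rangle^kf,\quad H(f)=\int f\log f,\quad H_4(f)=\int\langle v\rangle^4f\log^+f,\quad J_\alpha(f)=\sup_v\int|x|^\alpha f_*\,dv_*.$$
If $\gamma>-3$, we fix $q\in(3/(3+\gamma),\infty)$ and put $\mathcal J(f)=1+J_\gamma(f)$. If $\gamma=-3$, we put $q=\infty$ and $\mathcal J(f)=1+\|f\|_\infty$. In both cases, by Hölder's inequality,
$$J_*(f):=1+\sup_v\int_{|x|\le1}|x|^{\gamma+1}f_*\,dv_*\le C\mathcal J(f)\le C(1+\|f\|_q).$$
The ball of radius $R$ centred at $0$ is $B_R$, and $\rho_r$ is a standard mollifier supported in $B_r$. Unless otherwise stated, constants do not depend on $\beta$ or $h$. Under (S) they may depend on $\beta_0$, but not on $\epsilon$.

### 1.4. The main results

Weak solutions are defined in Section 2. We check there that if $m_7(f_0)+\|f_0\|_q<\infty$, then (1.2) has a unique global weak solution $g$ starting from $f_0$ and locally bounded in time in $L^q$.

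**Theorem 1.1.** *Let $\gamma\in(-3,0)$ and $T>0$.*

*(i) Let $m_7(f_0)+\|f_0\|_q\le M_0$. There are $\delta_0>0$ and $C$, depending only on $\gamma,q,T,M_0$, with the following property. For every kernel satisfying (A) and $\delta+h\le\delta_0$, equation (1.1) has a weak solution starting from $f_0$ such that*
$$\sup_{[0,T]}\big(m_7(f_t)+\|f_t\|_q\big)\le C,\qquad\sup_{[0,T]}\mathcal W_2(f_t,g_t)\le C(\delta+h).\tag{1.3}$$
*The condition $\delta+h\le\delta_0$ is unnecessary if $T\le T_*(\gamma,q,\|f_0\|_q)$. Under (S), this solution $f^\epsilon$ is the only one bounded in $L^q$, and*
$$\sup_{[0,T]}\mathcal W_2(f^\epsilon_t,g_t)\le C\epsilon.$$

*(ii) Assume (S) with $\gamma\in(-1,0)$ and $\nu\in(-\gamma,1)$. Let $H(f_0)$ and $m_{p+2}(f_0)$ be finite, for some $p>\max(5,\gamma^2/(\nu+\gamma))$. Then the solutions $f^\epsilon,g$ of [Go, Theorem 1.1(i)] satisfy, for all $\epsilon\in(0,1)$,*
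$$\sup_{[0,T]}\mathcal W_2(f^\epsilon_t,g_t)\le C\epsilon\sqrt{\log(2/\epsilon)}.$$
*If $H_4(f_0)<\infty$, the right-hand side can be replaced by $C\epsilon$.*

The same estimate holds at the Coulomb endpoint.

**Theorem 1.2.** *Let $\gamma=-3$ and $m_7(f_0)+\|f_0\|_\infty\le M_0$, and assume (A). Equation (1.1) has a weak solution starting from $f_0$ and satisfying (1.3), with $C=C(T,M_0)$, in each of the following cases:*

*(i) $T\le T_*$, where $T_*>0$ depends only on $\|f_0\|_\infty$;*

*(ii) $T$ is arbitrary, $f_0(v)\to0$ as $|v|\to\infty$, and $\delta+h\le\delta_0$, where $\delta_0>0$ depends only on $T$ and $f_0$.*

*Under (C) the solution is unique, and the estimate reads*
$$\sup_{[0,T]}\mathcal W_2(f_t^\epsilon,g_t)\le C\Big(h_\epsilon+\frac1{\sqrt{\log(1/\epsilon)}}\Big).$$

Neither exponent can be increased.

**Theorem 1.3.** *(i) Assume (S), and let $\varpi(\epsilon)>0$ tend to $0$ with $\epsilon$. There is a bounded, compactly supported $f_0$ such that*
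$$\limsup_{\epsilon\to0}\frac1{\epsilon\,\varpi(\epsilon)}\sup_{t\le\epsilon^2}\mathcal W_2(f_t^\epsilon,g_t)=\infty.$$

*(ii) Assume (C), and let $f_0$ be any bounded density whose support is $\overline{B_1}$. There is $c>0$ such that, for all small $\epsilon$,*
$$\sup_{[0,T_*]}\mathcal W_2(f^\epsilon_t,g_t)\ge\frac c{\sqrt{\log(1/\epsilon)\,\log\log(1/\epsilon)}}.$$

### 1.5. Comments and main difficulties

Villani [V1] proved convergence along subsequences; see [CDW] for a variational approach. The closest quantitative result is that of Godinho [Go]. For the data above, with $p+2$ moments, he obtained the rate $\epsilon^{p/(2p+3)}$ under (S), whose exponent is always less than $1/2$. Under (C) he obtained $h_\epsilon^a+(\log(1/\epsilon))^{-a}$ for a small $a>0$. His results are local in time, except in the setting of Theorem 1.1(ii). In [Go, Section 1.5] he predicted the rate $\delta$, by analogy with the Kac equation [FGo].

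Rates in weighted Sobolev spaces are known for much smoother data. He [He] obtained $\epsilon$, locally in time for the softest potentials. He and Yang [HY] obtained $1/\log(1/\epsilon)$ for the Coulomb potential, locally in time. This is consistent with Theorem 1.3(ii), since weighted $L^1$ norms control only the square of $\mathcal W_2$. The global rates of [HZ, DHYZ] concern perturbations of a Maxwellian.

We do not sharpen these Sobolev estimates. What is new, as far as we know, is the optimal Wasserstein rate, with no derivative on $f_0$ and no structure on $\beta$, and its validity for large data on any bounded time interval up to $\gamma=-3$. Our constants depend on $T$. We claim uniqueness for (1.1) only under (S) or for bounded kernels.

The loss in [Go] comes from coupling a Poisson integral with a Gaussian variable on each interval of a time grid. We avoid jump processes altogether. The Boltzmann operator is exactly a Landau operator applied to an average $K(f\otimes f)$ over collision spheres, where $K$ has a nonnegative kernel. Hence $f_t$ is essentially the law of a diffusion. We drive this diffusion and the Landau one by the same Brownian motion. The cost is a squared Hellinger distance between $K(f\otimes f)$ and $f\otimes f$, which we bound by $\delta^2$ times a weighted entropy dissipation.

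Two further difficulties arise.

* For $\gamma=-3$, the stability estimate of [F] is only log-Lipschitz and degrades the exponent. Parabolic regularity of $g$ lets us replace it by a linear estimate.
* Long times require bounds on $f$ that are uniform in $\beta$. Monotonicity of the Fisher information for (1.1) is proved in [ISV] under a condition on the kernel that we do not assume. We use it only for (1.2), where it is due to Guillen and Silvestre [GS], and transfer the bounds to $f$ by continuation.

Several ingredients come from earlier work. The coupling method goes back to Tanaka [Ta], and to [FG1, FG2] for soft potentials. Landau-type forms of the Boltzmann operator were studied by Villani [V2], and $K$ is a spherical analogue of the zero bias transformation of Goldstein and Reinert [GR]. Cancellation and coercivity come from [ADVW], and the nondivergence splitting in Section 6 from Silvestre [Si]. Global solutions of (1.2) with rough data were constructed in [DGGL, Ji]. We give a short derivation of the particular bounds we need.

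### 1.6. Plan of the paper

Section 2 contains the a priori bounds. Section 3 states a general estimate and derives Theorem 1.1 from it. The two diffusions are built in Section 4 and compared in Section 5. Sections 6 and 7 prove Theorems 1.2 and 1.3. Three auxiliary lemmas are in the appendix.

## 2. Weak solutions

### 2.1. Preliminary observations

For $\phi\in C_b^2$, let
$$A\phi(v,v_*)=\Phi(|x|)\int\beta(\theta)\int_0^{2\pi}(\phi'-\phi)\,d\varphi\,d\theta,\qquad L\phi(v,v_*)=\tfrac12l(x):\nabla^2\phi(v)+b(x)\cdot\nabla\phi(v).$$
By Taylor's formula,
$$|A\phi|+|L\phi|\le C\big(\|\nabla\phi\|_\infty|x|^{\gamma+1}+\|\nabla^2\phi\|_\infty|x|^{\gamma+2}\big).\tag{2.1}$$
A *weak solution* of (1.1) on $[0,T]$ is a family of probability densities with $m_2(f_t)$ bounded, $J_*(f_t)$ integrable, and
$$\int\phi f_t=\int\phi f_0+\int_0^t\!\iint A\phi\;f_s\otimes f_s\,ds\qquad(\phi\in C_b^2).$$
For (1.2), replace $A$ by $L$.

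For $\omega=\langle v\rangle^k$ with $k\ge2$, Taylor's formula bounds $|A\omega|+|L\omega|$ by $C|x|^{\gamma+1}\langle v\rangle^{k-1}+C|x|^{\gamma+2}(\langle v\rangle+|x|)^{k-2}$. Separating $|x|\le1$ from $|x|>1$ gives
$$\int(|A\omega|+|L\omega|)f_*\,dv_*\le C\big(J_*(f)\,\omega(v)+m_k(f)\big).\tag{2.2}$$

**Approximation.** Any kernel satisfying (A) is approximated by the bounded kernels
$$h_n=\max(h,1/n),\qquad\beta_n=c_n\beta\mathbf 1_{\theta>1/n},\tag{2.3}$$
where $c_n\to1$ restores (A). Then $\delta_n\to\delta$, and $A_n\phi\to A\phi$ locally uniformly on $\{v\ne v_*\}$.

Suppose corresponding solutions have $m_7$ and $L^q$ norms uniformly bounded. By (2.1) they are weakly equicontinuous in time, and the integrands in the weak formulation are uniformly integrable near $x=0$ and at infinity. So a subsequence converges weakly, for every $t$, to a weak solution. The same compactness holds for (1.2).

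**Lemma 2.1.** *Fix $\theta\in(0,\pi/2]$.*

*(i) Integrals with respect to $d\varphi\,dv\,dv_*$ are invariant under $(v,v_*)\leftrightarrow(v',v'_*)$ and under $(v,v')\leftrightarrow(v_*,v'_*)$.*

*(ii) Fix $v_*$ and $s\in[0,1]$, and put $v_s=v+s(v'-v)$. Then $|v_s-v_*|=\lambda|x|$, where $\lambda^2=\cos^2\frac\theta2+(1-s)^2\sin^2\frac\theta2\in[\frac12,1]$. The image of $d\varphi\,dv$ under $v_s$ is $2\pi\lambda^{-3}$ times Lebesgue measure.*

*(iii) Fix $v$. Then $|v'_*-v|=|x|\cos\frac\theta2$ and $|v'-v|=|x|\sin\frac\theta2$. The images of $d\varphi\,dv_*$ under $v'_*$ and $v'$ are respectively $2\pi\cos^{-3}\frac\theta2$ and $2\pi\sin^{-3}\frac\theta2$ times Lebesgue measure. Given $v'_*$, the vector $v'-v$ is uniformly distributed on a circle centred at $0$.*

**Proof.** Point (i) is the usual collisional symmetry. The lengths follow from $v'-v\perp v'-v_*$ and $v'-v\perp v'_*-v$. Each image measure is invariant under rotations about the fixed point, so it is determined by the scaling of the radius. For the last claim, use the rotations about the axis through $v$ and $v'_*$. $\square$

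For a bounded kernel, points (ii) and (iii) give the cancellation identities
$$\iint f_*(G'-G)\,dB\,dv=\int(S*f)G,\qquad\int(f'_*-f_*)\,dB=S*f,\tag{2.4}$$
where, with $\Xi(r)=r^3\Phi(r)$,
$$S(x)=\frac{2\pi}{|x|^3}\int\beta(\theta)\Big[\Xi\Big(\frac{|x|}{\cos(\theta/2)}\Big)-\Xi(|x|)\Big]d\theta.$$
Since $0\le d\Xi/dr\le3r^{2+\gamma}$, we have $0\le S\le C|x|^\gamma$. If $\gamma=-3$, Frullani's formula gives $\int S=-8\pi^2\int\beta\log\cos(\theta/2)\,d\theta\le C$. In all cases,
$$0\le S*f\le C\mathcal J(f).\tag{2.5}$$

**Entropies.** For convex $\eta$ with $\eta(0)=0$, denote derivatives by dots and put
$$P_\eta(s)=s\dot\eta(s)-\eta(s),\qquad D_\eta(s,r)=\eta(s)-\eta(r)-\dot\eta(r)(s-r)\ge0.$$
Let $\eta_n$ be the function whose derivative is $\log s$ truncated to $[-n,n]$. Then
$$0\le P_{\eta_n}(s)\le s,\qquad-s(1+\log^-s)\le\eta_n(s)\le s\log^+s,$$
and $D_{\eta_n}(s,r)$ increases to $s\log(s/r)-s+r\ge(\sqrt s-\sqrt r)^2$. Distinguishing whether $u\ge e^{-\langle v\rangle}$ or not, we get for every density $u$
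$$\int\langle v\rangle^4|\eta_n(u)|\le\int\langle v\rangle^4\eta_n(u)+Cm_5(u).\tag{2.6}$$

**Fisher information at scale $\delta$.** Using the unitary Fourier transform, set
$$N_r(U)=\int\big(1+\min(|\xi|^2,r^{-2})\big)|\hat U|^2d\xi,\qquad\mathcal I_\delta(f)=N_\delta\big(\langle v\rangle^{2+\gamma/2}\sqrt f\big)\ge1.$$
Split $\langle v\rangle^{2+\gamma/2}\sqrt f$ at the frequency $1/\delta$ and divide by the weight. This gives
$$\sqrt f=u_1+u_2,\qquad\int\langle v\rangle^{4+\gamma}\big(|\nabla u_1|^2+\delta^{-2}u_2^2\big)\le C\mathcal I_\delta(f).\tag{2.7}$$

**Matrices.** For square integrable matrix-valued functions $X,Y$ on any measure space, the Araki–Yamagami inequality [AY] states that
$$\Big|\Big(\int XX^T\Big)^{1/2}-\Big(\int YY^T\Big)^{1/2}\Big|^2\le2\int|X-Y|^2.\tag{2.8}$$
For symmetric matrices $X\ge0$ and $Y\ge\lambda I_3$, testing against eigenvectors of $X$ on the left and of $Y$ on the right gives
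$$|X^{1/2}-Y^{1/2}|\le\lambda^{-1/2}|X-Y|.\tag{2.9}$$

Let $\sigma(x)$ be the matrix of $y\mapsto|x|^{\gamma/2}x\times y$, so that $\sigma\sigma^T=l$. Define $\sigma^h,l^h,b^h,L^h$ by replacing $|x|^\gamma$ with $\Phi(|x|)$. Homogeneity and the mean value theorem give
$$\begin{gathered}|\sigma(x)-\sigma(y)|^2\le C|x-y|^2(|x|^\gamma+|y|^\gamma),\qquad|b(x)-b(y)|\le C|x-y|(|x|^\gamma+|y|^\gamma),\\|\sigma^h-\sigma|^2\le Ch^2|x|^\gamma,\qquad|b^h-b|\le Ch|x|^\gamma,\qquad|l^h-l|\le Ch|x|^{\gamma+1}.\end{gathered}\tag{2.10}$$

### 2.2. The Landau equation

We rely on [GS, Theorem 1.2 and Section 2]. For $f_0\in C_c^\infty$, equation (1.2) has a global classical solution which is positive for $t>0$ and rapidly decreasing with its derivatives. Its energy is constant, and its entropy and its Fisher information $\mathcal I(g)=\int|\nabla g|^2/g$ are nonincreasing.

**Theorem 2.2.** *Let $m_7(f_0)+\|f_0\|_q\le M_0$. Then (1.2) has a unique global weak solution starting from $f_0$ and locally bounded in time in $L^q$. On $[0,T]$, with constants depending only on $\gamma,q,T,M_0$, we have $m_7(g_t)+\|g_t\|_q\le C$. If $\gamma=-3$, we also have*
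$$\bar a_t(v)\ge c\langle v\rangle^{-3}I_3,\qquad\operatorname{Lip}(\bar\sigma_t)\le C,\qquad\operatorname{Lip}(\bar b_t)\le C(1+|\log t|).\tag{2.11}$$

**Proof.** Uniqueness is proved in [FG2, F]. It suffices to prove the bounds for $f_0\in C_c^\infty$. The general case then follows by the compactness above, under which $\bar a_t$ and $\bar b_t$ converge pointwise.

Put $S_0=-\frac12\operatorname{div}b$. This is $(3+\gamma)|x|^\gamma$ if $\gamma>-3$, and $4\pi$ times the Dirac mass if $\gamma=-3$. The equation reads $\partial_tg=\frac12\bar a:\nabla^2g+(S_0*g)g$, so
$$\frac d{dt}\int\omega\,\eta(g)=-\frac12\int\omega\,\ddot\eta(g)\,\bar a\nabla g\cdot\nabla g+\iint\eta(g)\,L\omega\;g_*+\int(S_0*g)\,\omega P_\eta(g).\tag{2.12}$$
By Lemma A.1, $\bar a\ge c\langle v\rangle^\gamma I_3$. Sobolev's inequality then gives
$$\|\langle v\rangle^{-3/2}u\|_6^2\le C\int\big(\bar a\nabla u\cdot\nabla u+u^2\big).\tag{2.13}$$

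*Step 1: short times and Fisher information.* Take $\omega=1$ and $\eta=s^p$, with $p=q$ or $p\to\infty$. This gives $\|g_t\|_q\le\|f_0\|_q\exp(C\int_0^t\mathcal J(g_s)ds)$. Hence $\|g_t\|_q\le2\|f_0\|_q$ up to a time $T_*(\gamma,q,\|f_0\|_q)$. By (2.2), $m_7$ is bounded on that interval.

Next take $\omega=\langle v\rangle^4$ and $\eta=\eta_n$. By (2.2), (2.6), Grönwall's lemma and monotone convergence,
$$\int_0^{T_*}\!\!\int\langle v\rangle^{4+\gamma}\frac{|\nabla g|^2}g\le C(1+H_4(f_0))\le C.$$
The last bound follows from $\langle v\rangle^4\log^+f_0\le\langle v\rangle^5+(\log^+f_0)^5$. By monotonicity, $\mathcal I(g_t)\le C$ for $t\ge T_*$. The Sobolev and Hardy inequalities then bound $\|g_t\|_3$ and $J_*(g_t)$ for $t\ge T_*$. So (2.2) bounds $m_7(g_t)$ on $[0,T]$.

*Step 2: the $L^q$ bound on $[T_*,T]$ for $\gamma>-3$.* By Hölder's inequality,
$$\int_{g>\ell}\langle v\rangle^{9/2}g^{3/2}\le m_7(g)^{9/14}\Big(\int_{g>\ell}g^{12/5}\Big)^{5/14}\le C\ell^{-3/14}.$$
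Thus $S_0*g\le C(1+\ell)+G$, where $G=(S_0\mathbf 1_{B_1})*(g\mathbf 1_{g>\ell})$ satisfies $\|\langle v\rangle^3G\|_{3/2}\le C\ell^{-1/7}$. With $u=g^{q/2}$, identity (2.12) gives
$$\frac d{dt}\|u\|_2^2+c\int\bar a\nabla u\cdot\nabla u\le C(1+\ell)\|u\|_2^2+C\ell^{-1/7}\|\langle v\rangle^{-3/2}u\|_6^2.$$
Choose $\ell$ large, and apply (2.13) and Grönwall's lemma.

*Step 3: the $L^\infty$ bound on $[T_*,T]$ for $\gamma=-3$.* Let $M=\sup_{[0,T]}\|g_t\|_\infty<\infty$. We may assume $M\ge4M_0$. For $\ell\ge M/2$, put $u=(g-\ell)_+$ and $y=\|u\|_2^2$, so that $y(T_*)=0$. By (2.12) and (2.13),
$$\dot y+c\|\langle v\rangle^{-3/2}u\|_6^2\le CM^2\|u\|_1.$$
If $|\{g>\ell\}|\le\mu$, then $\|u\|_1\le(\mu y)^{1/2}$. Since $\int_{g>\ell}\langle v\rangle^7dv\le C/M$, we also have
$$y\le\|\langle v\rangle^{-3/2}u\|_6^2\Big(\int_{g>\ell}\langle v\rangle^{9/2}dv\Big)^{2/3}\le CM^{-3/7}\mu^{5/21}\|\langle v\rangle^{-3/2}u\|_6^2.$$
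Moreover $|\{g>M/2\}|\le CM^{-3}$. Lemma A.3, with $\mu_*=0$, gives $M\le M/2+CM^{2-3/7-5/7}$. The exponent equals $6/7$, so $M\le C$.

*Step 4: proof of (2.11).* Put $r_v=\frac12\langle v\rangle^{-3/2}$. The mass of $g$ in $\{|v-v_*|\le\langle v\rangle/2\}$ is at most $C\langle v\rangle^{-7}\le Cr_v^3$. Since $g$ is bounded, splitting at $|x|=r_v$ gives
$$\int_{|x|\le\langle v\rangle/2}|x|^{-j}g_*\,dv_*\le Cr_v^{3-j}\quad(j=1,2),\qquad\int_{|x|\ge r_v}|x|^{-3}g_*\,dv_*\le C.\tag{2.14}$$
Hence $|\nabla\bar a|\le C\langle v\rangle^{-3/2}$, and (2.9) bounds $\operatorname{Lip}(\bar\sigma_t)$. By (2.14) and Lemma A.1, for unit vectors $e$,
$$c\langle v\rangle^{-3}(1+|v\times e|^2)\le e\cdot\bar a_t(v)e\le C\langle v\rangle^{-3}(1+|v\times e|^2).$$
The expression $\langle v\rangle^{-3}(1+|v\times e|^2)$ changes by a bounded factor when $v$ moves by at most $1$.

We now rescale as in [CSS]. Fix $(t,v)$, and put $r=\min(1,\sqrt t)$ and $\Theta=\langle v\rangle^{-3/2}(\langle v\rangle^2I_3-v\otimes v)^{1/2}$. The eigenvalues of $\Theta$ lie in $[2r_v,1]$. On $(-1,0]\times B_1$, the bounded function $(\tau,\xi)\mapsto g_{t+r^2\tau}(v+r\Theta\xi)$ solves a uniformly parabolic equation in nondivergence form with bounded source. The interior Hölder estimate of Krylov and Safonov [KS] gives $a>0$ such that
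$$|g_t(v-x)-g_t(v)|\le C\big(|x|/(rr_v)\big)^a\qquad\text{for }|x|\le rr_v.$$
Finally, $\nabla\bar b_t(v)$ is a multiple of $g_t(v)I_3$ plus the principal value of $\int\nabla b(x)g_t(v-x)dx$. This kernel is homogeneous of degree $-3$ and has mean zero on spheres. The regions $|x|<rr_v$, $rr_v\le|x|<r_v$ and $|x|\ge r_v$ contribute at most $C$, $C\log(1/r)$ and $C$ respectively. $\square$

### 2.3. The Boltzmann equation

We shall use the condition
$$m_5(f_t),\ H(f_t),\ J_*(f_t)\le M\ \text{ on }[0,T],\qquad\int_0^T\mathcal J(f_t)\,dt\le M.\tag{2.15}$$
We first record what is known under (S). The results of [FG1] apply uniformly in $\epsilon$ by [Go, Lemma 2.1].

**Theorem 2.3.** *Assume (S).*

*(i) ([FG1, FG2].) Two weak solutions $f,\bar f$ of (1.1), or two of (1.2), with $J_\gamma$ integrable in time, satisfy*
$$\mathcal W_2(f_t,\bar f_t)\le\mathcal W_2(f_0,\bar f_0)\exp\Big(C\int_0^tJ_\gamma(f_s+\bar f_s)\,ds\Big).$$

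*(ii) ([FG1, Lemma 4.6].) Let $f$ be such a solution of (1.1). If a family $u$ of probability measures with bounded $m_2$ solves $\partial_tu=Q(f,u)$ weakly and $u_0=f_0$, then $u=f$.*

*(iii) ([Go, Theorem 2.4, Theorem 2.6 and its proof].) In the setting of Theorem 1.1(ii), $\mathcal J(g_t)$ is locally integrable and $f^\epsilon$ satisfies (2.15). The constant $M$ is independent of $\epsilon$, and depends on $f_0$ only through upper bounds for $H(f_0)$ and $m_{p+2}(f_0)$.*

Now let the kernel be bounded. By Lemma 2.1, $Q(f,\cdot)$ is a bounded operator on every $L^p$. It is also bounded on $L^1(\langle v\rangle^kdv)$ if $m_k(f)<\infty$. Classically, (1.1) has a unique global solution, which keeps its moments finite and is continuous in $L^p$ if $f_0\in L^p$, $p\le\infty$. The linear equation $\partial_tu=Q(f,u)$ is an ordinary differential equation in these spaces, which justifies the following computation.

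The derivative of $\int\omega\eta(u)$ is $\iint f_*u\,(\omega'\dot\eta(u')-\omega\dot\eta(u))\,dB\,dv$. Since $u\dot\eta(u')=\eta(u)+P_\eta(u')-D_\eta(u,u')$, identity (2.4) yields
$$\frac d{dt}\int\omega\,\eta(u)=-\iint f_*\omega'D_\eta(u,u')\,dB\,dv+\iint\eta(u)\,A\omega\;f_*+\int(S*f)\,\omega P_\eta(u).\tag{2.16}$$
Take $u=f$, and use (2.2) and (2.5). There is $C_1=C_1(\gamma)$ such that
$$\|f_t\|_q\le\|f_0\|_q\,e^{C_1\int_0^t\mathcal J(f_s)ds},\qquad m_7(f_t)\le m_7(f_0)\,e^{C_1\int_0^t\mathcal J(f_s)ds}.\tag{2.17}$$
After decreasing $T_*$, we thus have $\|f_t\|_q\le2\|f_0\|_q$ on $[0,T_*]$ for all bounded kernels.

**Proposition 2.4.** *Let the kernel be bounded, or be given by (S) with $\gamma>-1$. Every weak solution satisfying (2.15) obeys*
$$\int_0^T\mathcal I_\delta(f_t)\,dt\le C(\gamma,T,M)\big(1+H_4(f_0)\big).$$

**Proof.** First take a bounded kernel and any family $f$ of densities satisfying (2.15). Solve $\partial_tu=Q(f,u)$ with $u_0=f_0$. By (2.2), $m_5(u_t)\le C$. Apply (2.16) with $\omega=\langle v\rangle^4$ and $\eta=\eta_n$. By (2.2), (2.5) and (2.6), its last two terms are at most $C\int\omega\eta_n(u)+C\mathcal J(f_t)$. Grönwall's lemma and monotone convergence give
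$$\int_0^T\!\!\iint f_*\langle v'\rangle^4\big(\sqrt{u'}-\sqrt u\big)^2dB\,dv\,dt\le C(1+H_4(f_0)).$$
By Lemma A.2, $\int_0^T\mathcal I_\delta(u_t)dt$ obeys the same bound. If $f$ solves (1.1) with this kernel, then $u=f$ and we are done.

Under (S), keep $f$ fixed and let $u^n$ solve the linear equation with the kernels (2.3). Since $\gamma>-1$, the bound (2.1) has no singularity. So a subsequence converges weakly at each time to a solution of $\partial_tu=Q(f,u)$, which is $f$ by Theorem 2.3(ii).

Now $N_\delta(U)$ is comparable to $\|U\|_2^2+\delta^{-2}\mathbb E\|U(\cdot+\delta\zeta)-U\|_2^2$, where $\zeta$ is a standard Gaussian vector. The Hellinger distance is lower semicontinuous under weak convergence of finite measures. Fatou's lemma therefore gives $\int_0^T\mathcal I_\delta(f_t)dt\le C\liminf_n\int_0^T\mathcal I_{\delta_n}(u_t^n)dt$. $\square$

## 3. A general estimate

**Theorem 3.1.** *Assume (A), and let $f$ be a weak solution of (1.1) satisfying (2.15).*

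* *If $\gamma>-3$, let $g$ be a weak solution of (1.2) with $\sup_{[0,T]}m_2(g_t)+\int_0^T\mathcal J(g_t)dt\le M$.*
* *If $\gamma=-3$, assume $\|f_t\|_\infty\le M$, and let $g$ be given by Theorem 2.2 with $m_7(g_0)+\|g_0\|_\infty\le M$.*

*Then, with $C=C(\gamma,T,M)$,*
$$\sup_{[0,T]}\mathcal W_2^2(f_t,g_t)\le C\Big(\mathcal W_2^2(f_0,g_0)+h^2+\delta^2\int_0^T\mathcal I_\delta(f_t)\,dt\Big).$$

The proof occupies Sections 4, 5 and 6.1. We first draw the consequences.

**Corollary 3.2.** *Let the kernel be bounded, and let $g_0=f_0$ with $m_7(f_0)+\|f_0\|_q\le M_0$. Suppose $\|f_t\|_q\le M_1$ on $[0,T_1]\subset[0,T]$, and put $r=\sqrt{\delta+h}$. Then, with $C=C(\gamma,q,T,M_0,M_1)$,*
$$\sup_{[0,T_1]}\mathcal W_2(f_t,g_t)\le C(\delta+h),\qquad\int_0^{T_1}\|f_t-g_t*\rho_r\|_1\,dt\le Cr.$$

**Proof.** Condition (2.15) holds by (2.17), and $H_4(f_0)\le C$. Proposition 2.4 and Theorem 3.1 give the first bound. By (2.7), and since $\delta\le Cr$,
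$$\|f-f*\rho_r\|_1\le2\sup_{|z|\le r}\|\sqrt f(\cdot+z)-\sqrt f\|_2\le Cr\,\mathcal I_\delta(f)^{1/2}.$$
Moreover $\|(f-g)*\rho_r\|_1\le\|\nabla\rho_r\|_1\mathcal W_2(f,g)\le Cr$. Integrate in time. $\square$

**Proof of Theorem 1.1.** (i) First let the kernel be bounded. For $T\le T_*$, apply Corollary 3.2 with $M_1=2M_0$. For general $T$, put
$$M_1=2M_0\exp\Big(C_1+C_1\int_0^T\mathcal J(g_t)\,dt\Big),$$
which is controlled by Theorem 2.2. Let $T_1\le T$ be maximal such that $\|f_t\|_q\le M_1$ on $[0,T_1]$.

Splitting the integral at a suitable radius gives $J_\gamma(|u|)\le C\|u\|_1^a\|u\|_q^{1-a}$, where $a=1-\frac{|\gamma|q}{3(q-1)}\in(0,1)$. Apply this to $u=f_t-g_t*\rho_r$. Since $J_\gamma(g_t*\rho_r)\le J_\gamma(g_t)$, Corollary 3.2 gives
$$\int_0^{T_1}\mathcal J(f_t)\,dt\le\int_0^T\mathcal J(g_t)\,dt+C(\delta+h)^{a/2}.$$
For small $\delta+h$, (2.17) then yields $\|f_t\|_q\le M_1/2$ on $[0,T_1]$. By continuity $T_1=T$, and (1.3) follows.

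For a general kernel, apply this to (2.3) and pass to the limit. Both bounds in (1.3) are preserved under weak convergence. Uniqueness under (S) is Theorem 2.3(i).

(ii) If $H_4(f_0)<\infty$, combine Theorem 2.3(iii), Proposition 2.4 and Theorem 3.1. Otherwise, let $\bar f^\epsilon$ be the solution starting from $\bar f_0=f_0*\rho_\epsilon$. We have
$$H(\bar f_0)\le H(f_0),\qquad m_{p+2}(\bar f_0)\le C,\qquad\mathcal W_2(\bar f_0,f_0)\le\epsilon.$$
Also $\bar f_0\le C\epsilon^{-3}$, so $H_4(\bar f_0)\le C\log(2/\epsilon)$. The same three results give $\mathcal W_2^2(\bar f^\epsilon_t,g_t)\le C\epsilon^2\log(2/\epsilon)$. Finally, $\mathcal W_2(\bar f_t^\epsilon,f_t^\epsilon)\le C\epsilon$ by Theorem 2.3(i). $\square$

## 4. Probabilistic interpretation of the equations

From here to the end of Section 6.1 we assume the hypotheses of Theorem 3.1.

We use the superposition principle [Tr, Theorem 2.5]. Let a weakly continuous family of probability measures $u_t$ solve $\partial_tu=\frac12\nabla^2:(\mathsf au)-\operatorname{div}(\mathsf bu)$, where $\mathsf a\ge0$ and $\mathsf b$ are Borel and $\int_0^T\!\int(|\mathsf a|+|\mathsf b|)\,du_t\,dt<\infty$. Then the associated martingale problem has a solution with marginals $u_t$. Equivalently, $dV=\mathsf b\,dt+\mathsf a^{1/2}dZ$, with $Z$ a Brownian motion, has a weak solution with these marginals.

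### 4.1. The Boltzmann equation

For $\tau\in(0,\pi/2)$ and a function $G$ on $\mathbb R^6$, set
$$k(\tau)=\pi\sin\tau\int_\tau^{\pi/2}\beta(\theta)\log\frac{\tan(\theta/2)}{\tan(\tau/2)}\,d\theta\ge0,\qquad KG(v,v_*)=\int_0^{\pi/2}k(\tau)\int_0^{2\pi}G(v',v'_*)\frac{d\varphi}{2\pi}\,d\tau,$$
where $v',v'_*$ are computed with the deviation angle $\tau$. By Lemma 2.1(i), $K$ is symmetric. It commutes with multiplication by functions of $|x|$ and $|v|^2+|v_*|^2$.

**Lemma 4.1.** *We have $A\phi=K(L^h\phi)$. Moreover $\kappa:=\int k\in[1,1+C\delta^2]$ and $\int\tau^2k(\tau)\,d\tau\le C\delta^2$.*

**Proof.** Put $z=(v+v_*)/2$, $r=|x|/2$, and $\psi(e)=\phi(z+re)$ for $e\in\mathbb S^2$. Then
$$\Delta_{\mathbb S^2}\psi=r^2(I_3-e\otimes e):\nabla^2\phi-2r\,e\cdot\nabla\phi,$$
so that $L^h\phi(z+re,z-re)=2\Phi(|x|)\Delta_{\mathbb S^2}\psi(e)$.

Let $[\psi]_\theta$ be the mean of $\psi$ over the circle of angular radius $\theta$ around $x/|x|$. The divergence theorem on a spherical cap gives $\sin\theta\,\frac d{d\theta}[\psi]_\theta=\int_0^\theta\sin\tau\,[\Delta_{\mathbb S^2}\psi]_\tau\,d\tau$. Hence
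$$[\psi]_\theta-[\psi]_0=\int_0^\theta\sin\tau\,\log\frac{\tan(\theta/2)}{\tan(\tau/2)}\,[\Delta_{\mathbb S^2}\psi]_\tau\,d\tau.$$
Multiplying by $2\pi\Phi\beta(\theta)$ and integrating proves the identity. The kernel in the last display has mass
$$\int_0^\theta\tan(s/2)\,ds\in[\theta^2/4,\ \theta^2/4+C\theta^4].$$
The two bounds follow from (A) and $\tau\le\theta$. $\square$

We introduce the weight $\Psi=|x|^{\gamma+1}(1+|v|^2+|v_*|^2)^{1/2}$, which is preserved by collisions.

**Lemma 4.2.** *For $F=f_t\otimes f_t$,*
$$\iint\Psi\big(\sqrt{KF}-\sqrt F\big)^2\,dv\,dv_*\le C\delta^2\mathcal I_\delta(f_t).$$

**Proof.** We have $\Psi\le C\bar\Psi$, where $\bar\Psi=|x|^{\gamma+1}(\langle v_*\rangle+|x|)$. Since $\gamma+3\ge0$, the bounds on $m_4(f)$ and $J_*(f)$ give
$$\int\bar\Psi\,(1+|x|^2)f_*\,dv_*\le C\langle v\rangle^{4+\gamma}.\tag{4.1}$$
In particular $\iint\Psi F\le C$, so replacing $K$ by the Markov operator $K/\kappa$ costs at most $C\delta^4\le C\delta^2\mathcal I_\delta$. By the triangle inequality in $L^2$ of a probability measure,
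$$\big(\sqrt{KF/\kappa}-\sqrt F\big)^2\le\iint\frac{k(\tau)}\kappa\,(u'u'_*-uu_*)^2\,\frac{d\varphi}{2\pi}\,d\tau,\qquad u=\sqrt f.$$
Write $u'u'_*-uu_*=(u'-u)u_*+u'(u'_*-u_*)$. By Lemma 2.1(i), the squares of these two terms have the same integral against $\Psi$. So it suffices to bound
$$\int k(\tau)\iiint\bar\Psi f_*(u'-u)^2\,d\varphi\,dv\,dv_*\,d\tau.$$
Decompose $u=u_1+u_2$ as in (2.7). Then
$$(u'-u)^2\le C\tau^2|x|^2\int_0^1|\nabla u_1(v_s)|^2ds+Cu_2(v')^2+Cu_2(v)^2.$$
Change variables by Lemma 2.1(ii). This alters $|x|$ and $\bar\Psi$ only by bounded factors. By (4.1), the integral is at most
$$C\Big(\int\tau^2k\Big)\int\langle v\rangle^{4+\gamma}|\nabla u_1|^2+C\kappa\int\langle v\rangle^{4+\gamma}u_2^2\le C\delta^2\mathcal I_\delta(f).\qquad\square$$

Since $f_t$ may vanish, we add a small stationary component. Let $\mathcal N$ be the standard Gaussian density and $\alpha\in(0,1)$. Put
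$$f_t^\alpha=(1-\alpha)f_t+\alpha\mathcal N,\qquad\tilde f_t(v,v_*)=\frac{(1-\alpha)K(f_t\otimes f_t)(v,v_*)}{f^\alpha_t(v)},$$
$$\tilde\sigma_t(v)=\Big(\int l^h(x)\tilde f_t\,dv_*\Big)^{1/2},\quad\tilde b_t(v)=\int b^h(x)\tilde f_t\,dv_*,\quad E_t(v)=\int\Psi\Big(\sqrt{\tilde f_t}-\sqrt{f_t(v_*)}\Big)^2dv_*.$$

**Proposition 4.3.** *There are a Brownian motion $Z$ and a process $V$, with $V_t$ of law $f_t^\alpha$, such that $dV_t=\tilde b_t(V_t)dt+\tilde\sigma_t(V_t)dZ_t$. Moreover*
$$\int E_tf^\alpha_t\le C\big(\delta^2\mathcal I_\delta(f_t)+\alpha\big),\tag{4.2}$$
$$|\tilde\sigma_t-(l^h*f_t)^{1/2}|^2\le CE_t,\qquad|\tilde b_t-b^h*f_t|\le C\big(\langle v\rangle^{-1}E_t+E_t^{1/2}\big).\tag{4.3}$$

**Proof.** By Lemma 4.1 and the symmetry of $K$,
$$\frac d{dt}\int\phi f_t^\alpha=(1-\alpha)\iint L^h\phi\;K(f_t\otimes f_t)=\int\big(\tfrac12\tilde\sigma_t^2:\nabla^2\phi+\tilde b_t\cdot\nabla\phi\big)f^\alpha_t.$$
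Also $\int(|\tilde\sigma_t|^2+|\tilde b_t|)f^\alpha_t\le C\iint\Psi\,f_t\otimes f_t\le C$. The superposition principle provides $V$.

Estimate (4.2) follows from Lemma 4.2, from (4.1), and from
$$\big(\sqrt{f^\alpha f_*}-\sqrt{(1-\alpha)ff_*}\big)^2\le\alpha\mathcal Nf_*.$$
For the first bound in (4.3), apply (2.8) to $\sigma^h\tilde f^{1/2}$ and $\sigma^hf_*^{1/2}$, and use $|\sigma^h|^2\le C\Psi$. For the second, write
$$|\tilde f-f_*|\le\big(\tilde f^{1/2}-f_*^{1/2}\big)^2+2f_*^{1/2}\big|\tilde f^{1/2}-f_*^{1/2}\big|.$$
On the first term use $|b^h|\le2\Psi/\langle v\rangle$. On the second use the Cauchy–Schwarz inequality and $\int|b^h|^2\Psi^{-1}f_*\,dv_*\le CJ_*(f)$. $\square$

### 4.2. The Landau equation

Put $\Lambda_t=\mathcal J(f_t)+\mathcal J(g_t)$ if $\gamma>-3$, and $\Lambda_t=1+|\log t|$ if $\gamma=-3$. Then $\int_0^T\Lambda_t\,dt\le C$ and
$$\operatorname{Lip}(\bar\sigma_t)^2+\operatorname{Lip}(\bar b_t)+|\bar\sigma_t(0)|^2+|\bar b_t(0)|\le C\Lambda_t.\tag{4.4}$$
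This follows from (2.8) and (2.10) if $\gamma>-3$, and from Theorem 2.2 if $\gamma=-3$. Hence the equation
$$dY_t=\bar b_t(Y_t)\,dt+\bar\sigma_t(Y_t)\,dZ_t$$
has a unique strong solution. We use the Brownian motion of Proposition 4.3. After enlarging the initial $\sigma$-field, we choose $Y_0$ of law $g_0$ optimally coupled with $V_0$. The superposition principle and uniqueness in law show that $Y_t$ has law $g_t$.

## 5. Soft potentials

### 5.1. Stability of the coefficients

**Lemma 5.1.** *If $\gamma>-3$ then, with $d_t^2=\mathcal W_2^2(f_t,g_t)+h^2$,*
$$\int|(l^h*f_t)^{1/2}-\bar\sigma_t|^2f^\alpha_t\le C\Lambda_td_t^2,\qquad\int|b^h*f_t-\bar b_t|^2f_t^\alpha\le C\Lambda_t^2d_t^2.\tag{5.1}$$

**Proof.** Let $\Pi$ be an optimal coupling of $f_t$ and $g_t$, and put
$$G(v)=\int|v_*-w_*|^2\big(|v-v_*|^\gamma+|v-w_*|^\gamma\big)\,\Pi(dv_*,dw_*).$$
By (2.8), (2.10) and the Cauchy–Schwarz inequality,
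$$|(l^h*f_t)^{1/2}-\bar\sigma_t|^2\le C(G+\Lambda_th^2),\qquad|b^h*f_t-\bar b_t|^2\le C\Lambda_t(G+\Lambda_th^2).$$
Finally, $\int Gf^\alpha_t\le2J_\gamma(f^\alpha_t)\mathcal W_2^2(f_t,g_t)$ and $J_\gamma(f_t^\alpha)\le C\Lambda_t$. $\square$

### 5.2. The proof

We prove Theorem 3.1 for every $\gamma\in[-3,0)$ for which (5.1) holds.

*Step 1: the cost.* To absorb the term $\langle v\rangle^{-1}E_t$ in (4.3), we need a cost whose gradient in $v$ is $O(\langle v\rangle)$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Set
$$\mathsf c(v,w)=|v-w|^2+2\,v\cdot w\;\chi\big(\langle w\rangle/\langle v\rangle\big).$$
This is a convex combination of $|v-w|^2$ and $|v|^2+|w|^2$. It equals $|v-w|^2$ outside $O=\{\langle w\rangle\ge2\langle v\rangle\}$, while $|v-w|\ge\langle w\rangle/2$ on $O$. It equals $|v|^2+|w|^2$ where $\langle w\rangle\ge3\langle v\rangle$. Consequently $\mathsf c$ is comparable to $|v-w|^2$, and
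$$|\nabla^2\mathsf c|\le C,\qquad|\nabla\mathsf c|\le C|v-w|,\qquad|\nabla_v\mathsf c|\le C\langle v\rangle.$$

*Step 2: Itô's formula.* Let $\mathcal G_t$ be the generator of $(V,Y)$. Outside $O$, the second-order part of $\mathcal G_t\mathsf c(v,w)$ equals $|\tilde\sigma(v)-\bar\sigma(w)|^2$. On $O$, it is at most $C|\tilde\sigma(v)-\bar\sigma(w)|^2+C|\bar\sigma(w)|^2$, and there $|\bar\sigma(w)|^2\le C\Lambda_t|v-w|^2$ by (4.4).

The first-order part is
$$\nabla_v\mathsf c\cdot\big(\tilde b(v)-\bar b(v)\big)+\nabla_v\mathsf c\cdot\big(\bar b(v)-\bar b(w)\big)+(\nabla_v\mathsf c+\nabla_w\mathsf c)\cdot\bar b(w).$$
The third term vanishes outside $O$. So by (4.4), the last two terms are at most $C\Lambda_t|v-w|^2$. Using (4.3) and (4.4), we obtain
$$\mathcal G_t\mathsf c\le C\Big(\Lambda_t|v-w|^2+E_t(v)+|(l^h*f_t)^{1/2}-\bar\sigma_t|^2(v)+|v-w|\,|b^h*f_t-\bar b_t|(v)\Big).$$

*Step 3: conclusion.* Put $y(t)=\mathbb E|V_t-Y_t|^2$, which is bounded. Since $\mathcal W_2^2(f_t,f_t^\alpha)\le C\alpha$, we have
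$$\mathcal W_2^2(f_t,g_t)\le2y(t)+C\alpha,\qquad y(0)\le2\mathcal W_2^2(f_0,g_0)+C\alpha.$$
Apply Itô's formula to $\mathsf c(V_t,Y_t)$, localize, and use Fatou's lemma. By (4.2) and (5.1),
$$y(t)\le Cy(0)+C\int_0^t\Big(\Lambda_s\big(y(s)+h^2+\alpha\big)+\delta^2\mathcal I_\delta(f_s)\Big)ds.$$
Apply Grönwall's lemma and let $\alpha\to0$. $\square$

## 6. The Coulomb case

### 6.1. Stability of the coefficients

Together with Section 5.2, the next lemma completes the proof of Theorem 3.1.

**Lemma 6.1.** *The bounds (5.1) hold for $\gamma=-3$.*

**Proof.** Loeper's inequality [Lo] states that
$$\|f-g\|_{\dot H^{-1}}\le\max(\|f\|_\infty,\|g\|_\infty)^{1/2}\,\mathcal W_2(f,g).$$
Here $l=\nabla^2|x|$ and $b=2\nabla|x|^{-1}$, so $|\hat l|\le C|\xi|^{-2}$ and $|\hat b|\le C|\xi|^{-1}$. With Sobolev's inequality, this gives
$$\|l*(f-g)\|_6+\|b*(f-g)\|_2\le C\mathcal W_2(f,g).$$
By (2.10), $|(l^h-l)*f|\le Ch$. So (2.9) and (2.11) give
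$$\int|(l^h*f)^{1/2}-\bar\sigma|^2f^\alpha\le Ch^2m_3(f^\alpha)+C\|\langle v\rangle^3f^\alpha\|_{3/2}\,\|l*(f-g)\|_6^2.$$
Since $\|\langle v\rangle^3f^\alpha\|_{3/2}^{3/2}\le\|f^\alpha\|_\infty^{1/2}m_5(f^\alpha)\le C$, the first bound follows.

As $f^\alpha$ is bounded, it remains to show that $\|(b^h-b)*f\|_2\le Ch$. We have
$$(b^h-b)(x)=h\cdot h^{-3}j(x/h),\qquad j(x)=2x\big(|x|^{-3}-(1+|x|)^{-3}\big).$$
The function $j$ differs from the truncated Riesz kernel $6x|x|^{-4}\mathbf 1_{|x|>1}$ by an integrable function. Thus $\hat j$ is bounded, and $\|(b^h-b)*f\|_2\le Ch\|f\|_2$. $\square$

### 6.2. Proof of Theorem 1.2

By (2.3), it suffices to treat bounded kernels. Case (i) is Corollary 3.2 with $M_1=2M_0$.

In case (ii), put $\ell_0=\sup_{[0,T]}\|g_t\|_\infty$ and $M_1=\ell_0+4$. Let $T_1\le T$ be maximal such that $\|f_t\|_\infty\le M_1$ on $[0,T_1]$. We show that $f\le\ell_0+3$ on $[0,T_1]$ if $\delta+h$ is small. Then $T_1=T$ by continuity, and Corollary 3.2 concludes. In the three steps below, constants may depend on $T$ and $f_0$.

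By (2.4) and (2.5),
$$\partial_tf=\mathcal M_tf+(S*f)f,\qquad\mathcal M_tu=\int f'_*(u'-u)\,dB,\qquad0\le S*f\le C_2.\tag{6.1}$$
The operator $\mathcal M_t$ is a bounded Markov generator, so the comparison principle applies.

*Step 1: large velocities.* By Lemma 2.1(iii), the first-order Taylor term in $\mathcal M_t\chi$ vanishes for any $\chi\in C_b^2$, and
$$|\mathcal M_t\chi|\le CJ_{-1}(f_t)\|\nabla^2\chi\|_\infty.$$
Let $a=\frac12\ell_0e^{-C_2T}$, and take $R$ such that $f_0\le a$ outside $B_{R/2}$. Choose a smooth $\chi$ with $\mathbf 1_{B_{R/2}}\le\chi\le\mathbf 1_{B_R}$ and $|\nabla^2\chi|\le CR^{-2}$. Comparison gives
$$e^{-C_2t}f_t\le a+M_1\chi+CR^{-2}t.$$
We fix $R$, independently of the kernel, so large that $f_t\le\ell_0$ outside $B_R$.

*Step 2: the measure of the level sets.* For $\ell\ge\ell_0$, put $u=(f-\ell)_+$ and $y=\|u\|_2^2$. Then $y(0)=0$, and $u$ is supported in $B_R$. For $\eta(s)=(s-\ell)_+^2$ we have $D_\eta(f,f')\ge(u'-u)^2$ and $P_\eta(f)\le2M_1u$. By (2.16) and Lemma A.2, in which the angle $\theta_0$ is defined,
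$$\dot y+cN_{\theta_0}\big(\langle v\rangle^{-3/2}u\big)\le C\|u\|_1.\tag{6.2}$$
For $\ell=\ell_0$, we have $u\le|f-g*\rho_r|$. Corollary 3.2 and (6.2) then give $y\le C\sqrt{\delta+h}$. Hence
$$\sup_t|\{f_t>\ell_0+1\}|\le\mu_0:=C\sqrt{\delta+h}.$$

If $U$ vanishes outside a set of measure at most $\mu$, then $|\hat U|^2\le\mu\|U\|_2^2$. So at least half of $\int|\hat U|^2$ lies in $\{|\xi|\ge c\mu^{-1/3}\}$, and
$$N_{\theta_0}(U)\ge\frac{c\|U\|_2^2}{\mu^{2/3}+\theta_0^2}.$$
Whenever $\sup_t|\{f_t>\ell\}|\le\mu$, inequality (6.2) therefore gives
$$\dot y+\frac{cy}{\mu^{2/3}+\theta_0^2}\le C(\mu y)^{1/2}.$$
Put $\mu_*=\sin^3(\theta_0/2)/(4M_1)$, so that $\theta_0^2\le C\mu_*^{2/3}$. Apply Lemma A.3 from the level $\ell_0+1$. For $\delta+h$ small, it shows that $\Omega_t=\{f_t>\ell_0+2\}$ has measure at most $\mu_*$ for all $t\le T_1$.

*Step 3: the pointwise bound.* Choose $R_1$ such that $\int_{B_{R_1}}f_t\ge1/2$ for all $t$, and put $R_2=\sqrt2(R+R_1)$. For $v\in B_R$ and $\theta\in[\theta_0,\pi/2]$, Lemma 2.1(iii) gives
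$$\iint_{|x|\le R_2}f'_*\mathbf 1_{v'\notin\Omega_t}\,d\varphi\,dv_*\ge\pi-\frac{2\pi M_1\mu_*}{\sin^3(\theta/2)}\ge\frac\pi2.$$
Since $\Phi\ge(R_2+1)^{-3}$ on this region, (A.1) yields $\int f'_*\mathbf 1_{v'\notin\Omega_t}\,dB\ge c\delta^{-2}$.

Let $u=(f-\ell_0-2)_+$. Almost everywhere, $\partial_tu=\mathbf 1_{\Omega_t}\partial_tf$. For $v\in\Omega_t\subset B_R$ we have $f'-f\le u'-u$, and $u'=0$ when $v'\notin\Omega_t$. So (6.1) gives
$$\partial_tu\le\mathbf 1_{\Omega_t}(v)\int f'_*\mathbf 1_{\Omega_t}(v')(u'-u)\,dB-c\delta^{-2}u+C.$$
The first term is again a bounded Markov generator applied to $u$, and $u_0=0$. Comparison with a constant gives $u\le C\delta^2$, which is at most $1$ for small $\delta$. $\square$

## 7. Optimality of the rates

All the solutions in this section satisfy the first bound of (1.3) on $[0,T_*]$, uniformly. By (2.1),
$$\Big|\int\phi\,(f_t-f_0)\Big|+\Big|\int\phi\,(g_t-g_0)\Big|\le Ct\big(\|\nabla\phi\|_\infty+\|\nabla^2\phi\|_\infty\big).\tag{7.1}$$

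### 7.1. Soft potentials

*Step 1: oscillating data.* Let $p\le1$ be a density supported in $\overline{B_1}$, and let $a\in(0,1/4]$. Let $p^\epsilon$ be the density proportional to $p\,(1+a\cos(v_1/\epsilon))$. We claim that the solutions $f,g$ starting from $p^\epsilon$ satisfy
$$\liminf_{\epsilon\to0}\ \epsilon^{-1}\sup_{t\le\epsilon^2}\mathcal W_2(f_t,g_t)>0.\tag{7.2}$$

Put $\phi=e^{iv_1/\epsilon}$, and write $\epsilon^2A\phi=\phi(v)n^B_\epsilon(x)$ and $\epsilon^2L\phi=\phi(v)n^L_\epsilon(x)$. Both $n_\epsilon^B$ and $n_\epsilon^L$ are bounded by $C(|x|^{\gamma+1}+|x|^{\gamma+2})$. Substituting $\theta=\epsilon\vartheta/\pi$ shows that they converge, locally uniformly on $\{x\ne0\}$, to
$$n^B=\pi^2|x|^\gamma\iint\beta_0(\vartheta)(\cos y-1)\,d\varphi\,d\vartheta,\qquad n^L=-\frac{l_{11}}2=-\pi^2|x|^\gamma\iint\beta_0(\vartheta)\frac{y^2}2\,d\varphi\,d\vartheta,$$
where $y=\vartheta\,\Gamma_1(x,\varphi)/(2\pi)$. Thus $n^B>n^L$ almost everywhere.

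Fix $s\in[0,1]$. By (7.1), $f_{\epsilon^2s}\to p$ weakly. By the uniform bounds, $n_\epsilon^B*f_{\epsilon^2s}$ is $O(\langle v\rangle^2)$ and converges locally uniformly to the continuous function $G=n^B*p$.

Let $\tilde G\in C_c^\infty$. By (7.1),
$$\limsup_{\epsilon\to0}\Big|\int\phi\,\tilde G\,(f_{\epsilon^2s}-p^\epsilon)\Big|\le Cs\|\tilde G\|_\infty.$$
By the Riemann–Lebesgue lemma, $\int\phi\,\tilde Gp^\epsilon\to\frac a2\int\tilde Gp$. Approximating $G$ uniformly on $\overline{B_1}$ by uniformly bounded functions $\tilde G$, we get
$$\limsup_{\epsilon\to0}\Big|\int\phi\,(n^B_\epsilon*f_{\epsilon^2s})f_{\epsilon^2s}-\frac a2\iint n^B\,pp_*\Big|\le Cs.$$
The same holds for $g$ and $n^L$. Integrating the weak formulations over $s\in[0,\tau]$ gives
$$\liminf_{\epsilon\to0}\Big|\int\phi\,(f_{\epsilon^2\tau}-g_{\epsilon^2\tau})\Big|\ge\frac{a\tau}2\iint(n^B-n^L)\,pp_*-C\tau^2.$$
This is positive for small $\tau$. Since $\operatorname{Lip}(\phi)=1/\epsilon$, (7.2) follows.

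*Step 2: a single datum.* Let $p_0$ be uniform on $B_1$. Define $p_j=(p_{j-1})^{\epsilon_j}$, with $a=4^{-j}$. Whatever the $\epsilon_j$, these densities stay below $1$ and converge uniformly to a density $f_0$.

Given $p_{j-1}$, let $c_j>0$ be smaller than the lower limit in (7.2). Choose $\epsilon_j\le1/j$ so small that:

* the solutions starting from $p_j$, with $\epsilon=\epsilon_j$, satisfy $\sup_{t\le\epsilon_j^2}\mathcal W_2\ge c_j\epsilon_j$;
* $\varpi(\epsilon_j)\le c_j/j$;
* $\mathcal W_2(p_j,p_{j-1})\le2^{-j}c_i\epsilon_i$ for all $1\le i<j$.

The last condition can be met because $p^\epsilon\to p$ weakly. It gives $\mathcal W_2(f_0,p_j)\le2^{-j}c_j\epsilon_j$. By Theorem 2.3(i), the solutions starting from $f_0$ satisfy, for large $j$,
$$\sup_{t\le\epsilon_j^2}\mathcal W_2(f_t^{\epsilon_j},g_t)\ge(1-C2^{-j})c_j\epsilon_j\ge\tfrac j2\,\epsilon_j\varpi(\epsilon_j).$$
This proves Theorem 1.3(i). $\square$

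### 7.2. The Coulomb potential

Put $\lambda=\log(1/\epsilon)$ and $\psi(v)=(v_1-11/10)_+$. We show that large deflections carry mass into the support of $\psi$ much sooner than diffusion does.

Take a smooth convex function $\zeta$ with bounded first and second derivatives, such that $0\le\zeta(y)\le y_+^2$ and $\zeta>0$ on $(0,\infty)$. Let $C_0=2\sup J_{-2}(f^\epsilon_t)$, the supremum being over $\epsilon$ and $t\le T_*$. For $t\le\min(T_*,1/(10C_0))$, put
$$\phi_t(v)=\zeta(v_1-6/5+C_0t)\le\psi(v)^2.$$
The moment bounds allow this test function.

The first-order Taylor term in $A\phi_t$ is at most $2|x|^{-2}|\nabla\phi_t|$ in absolute value. After integration in $v_*$, it is dominated by $\partial_t\phi_t=C_0|\nabla\phi_t|$. The Taylor remainder is nonnegative by convexity, and equals $\phi_t(v')$ when $v_1<11/10$. For small $\epsilon$ we have $\beta\ge c/\lambda$ on $[1,\pi/2]$. Hence
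$$\frac d{dt}\int\phi_tf^\epsilon_t\ge\frac c\lambda\iint G\;f^\epsilon_t\otimes f^\epsilon_t,\qquad G=\frac{\mathbf 1_{v_1<11/10}}{(1+|x|)^3}\int_1^{\pi/2}\!\!\int_0^{2\pi}\zeta(v'_1-6/5)\,d\varphi\,d\theta.$$

A collision of $v=(1,1,0)/\sqrt2$ and $v_*=(1,-1,0)/\sqrt2$ with $\theta=\pi/2$ can produce $v'=(\sqrt2,0,0)$. So $G$ is bounded below near this pair, which lies in the support of $f_0\otimes f_0$. Thus $G\ge\chi_1\otimes\chi_2$ for some nonnegative $\chi_i\in C_c^\infty$ with $\int\chi_if_0>0$. By (7.1), there is $t_0>0$, independent of $\epsilon$, such that
$$\int\psi^2f_t^\epsilon\ge ct/\lambda\qquad(t\le t_0).$$

The Landau diffusion $Y$ has bounded coefficients and $|Y_0|\le1$. The exponential martingale inequality gives $\int\psi^2g_t\le Ce^{-c'/t}$ for small $t$. Since $\psi$ is $1$-Lipschitz,
$$\mathcal W_2(f^\epsilon_t,g_t)\ge(ct/\lambda)^{1/2}-Ce^{-c'/(2t)}.$$
The choice $t=c'/(2\log\lambda)$ proves Theorem 1.3(ii). $\square$

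## Appendix

In the first two lemmas, $f$ is a probability density with $m_2(f)\le M$ and $H(f)\le M$. Constants depend only on $\gamma$ and $M$. With $R=\sqrt{2M}$, we have $\int_{B_R}f\ge1/2$.

### A.1. Ellipticity

The following bound is classical; see [DV, CSS].

**Lemma A.1.** *For every unit vector $e$, we have $e\cdot(l*f)(v)e\ge c\langle v\rangle^\gamma(1+|v\times e|^2)$.*

**Proof.** By uniform integrability, there is $a>0$ such that the intersection of $B_R$ with any cylinder of radius $a$ has mass at most $1/4$. So $\{v_*\in B_R:|x\times e|\ge a\}$ has mass at least $1/4$. On this set,
$$e\cdot l(x)e=|x|^\gamma|x\times e|^2\ge(|v|+R)^\gamma\max(a,|v\times e|-R)^2.\qquad\square$$

### A.2. Coercivity, uniformly in the kernel

Choose $\theta_0$ such that $\int_0^{\theta_0}\theta^2\beta=2/\pi$. The Markov and Cauchy–Schwarz inequalities give
$$\theta_0^2\le\frac\pi2\,\delta^2,\qquad\int_{\theta_0}^{\pi/2}\beta\,d\theta\ge\frac4{\pi^2\delta^2}.\tag{A.1}$$
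In particular, $N_\delta\le CN_{\theta_0}$.

**Lemma A.2.** *For a bounded kernel and $k\in\{0,4\}$,*
$$N_{\theta_0}\big(\langle v\rangle^{(k+\gamma)/2}u\big)\le C\iint f_*\langle v'\rangle^k(u'-u)^2\,dB\,dv+C\int\langle v\rangle^ku^2.$$

**Proof.** Put $p=f\mathbf 1_{B_R}$, $w=\langle v\rangle^{(k+\gamma)/2}$ and $U=wu$. If $|v_*|\le R$, Lemma 2.1(ii) shows that $\langle\cdot\rangle$ is comparable to $\langle v\rangle$ on the segment $[v,v']$. Hence $|w'-w|\le C\theta w$ and $\Phi\ge c\langle v'\rangle^\gamma$, so
$$(U'-U)^2\le C\Phi\,\langle v'\rangle^k(u'-u)^2+C\theta^2U^2.\tag{A.2}$$

We use two estimates from [ADVW, Sections 5 and 6]. The first holds for any angular kernel, with an absolute constant:
$$\int\beta\,p_*(U'-U)^2\,d\theta\,d\varphi\,dv_*\,dv\ge c\int|\hat U(\xi)|^2\iint\beta\,\big(\hat p(0)-|\hat p(\xi^-)|\big)\,d\theta\,d\varphi\,d\xi.$$
Here $\xi^-=\frac12((1-\cos\theta)\xi-\sin\theta\,\Gamma(\xi,\varphi))$ has length $|\xi|\sin(\theta/2)$. The second is
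$$\hat p(0)-|\hat p(\xi)|\ge c(M)\min(|\xi|^2,1).$$
By the choice of $\theta_0$,
$$\int\beta\min(\theta^2|\xi|^2,1)\,d\theta\ge\frac2\pi\min(|\xi|^2,\theta_0^{-2}).$$
Integrating (A.2) against $\beta p_*$ concludes the proof. $\square$

### A.3. Iteration over level sets

This is a form of the De Giorgi–Stampacchia argument.

**Lemma A.3.** *Let $(u_t)_{t\in[t_0,t_1]}$ be functions with $u_{t_0}\le\ell_1$ and $\sup_t|\{u_t>\ell_1\}|\le\mu_0$. Let $a,K_1,K_2>0$ and $\mu_*\ge0$. Suppose that for all $\ell\ge\ell_1$ and all $\mu>0$ with $\sup_t|\{u_t>\ell\}|\le\mu$, the function $y=\|(u_t-\ell)_+\|_2^2$ is absolutely continuous and*
$$\dot y+\frac y{K_1(\mu^a+\mu_*^a)}\le K_2(\mu y)^{1/2}.$$
*Then $\sup_t|\{u_t>\ell_1+C_aK_1K_2\mu_0^a\}|\le\mu_*$, where $C_a$ depends only on $a$.*

**Proof.** Let $\ell,\mu$ be as in the statement, with $\mu>\mu_*$. Since $y(t_0)=0$, the differential inequality gives $y\le(2K_1K_2\mu^a)^2\mu$. By Chebyshev's inequality,
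$$\sup_t|\{u_t>\ell+4K_1K_2\mu^a\}|\le\mu/4.$$
Iterate with $\mu=4^{-j}\mu_0$ as long as this exceeds $\mu_*$, and sum the increments of the level. $\square$
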